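\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}[1]{\frac{d#1}{2\pi\ii}}

\begin{document}
\title{Precise large deviations for the half-space log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n$ be the partition function of the half-space log-gamma polymer between two boundary points. For every boundary parameter, we determine each finite positive moment of $Z_n$ and the upper tail of $\log Z_n$ up to a factor $1+o(1)$. Each moment has its own pinning threshold. The prefactor of the tail has order $n^{-2}$, $n^{-1}$ or $n^{-1/2}$ in the unbound, critical and bound regimes. We also prove the full large deviation principle at speed $n$, identify the Lyapunov exponents of all real orders, and find the upper tail rate for endpoints away from the boundary.
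\end{abstract}
\maketitle

\section{Introduction}

The half-space log-gamma polymer is an exactly solvable model of a directed path that interacts with a wall in a random medium \cite{OSZ14,BBC20}. Fix $a>0$ and a boundary parameter $u>-a$. On $\HH=\{(i,j)\in\Z^2: i\ge j\ge1\}$ take independent weights with
\[
1/Y_{ij}\sim\mathrm{Gamma}(2a)\quad (i>j),\qquad 1/Y_{ii}\sim\mathrm{Gamma}(a+u).
\]
Let $Z(m,n)=\sum_\pi\prod_{(i,j)\in\pi}Y_{ij}$, where $\pi$ runs over the up-right paths in $\HH$ from $(1,1)$ to $(m,n)$, and write $Z_n=Z(n,n)$. Our formulas are expressed through the odd function
\[
G(w)=\log\Gamma(a-w)-\log\Gamma(a+w),\qquad |\Re w|<a .
\]
With $\Psi$ the digamma function, $G'(w)=-\Psi(a-w)-\Psi(a+w)$. This derivative is even, and it increases to $+\infty$ on $[0,a)$.

The typical behavior of $Z_n$ changes at $u=0$, where the wall starts to pin the path. Put $u_-=\max(-u,0)$. Then $n^{-1}\log Z_n\to G'(u_-)$. The fluctuations are Tracy--Widom GSE for $u>0$, Tracy--Widom GOE for $u=0$, and Gaussian for $u<0$ \cite{IMS22}.

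This paper concerns deviations of $\log Z_n$ of order $n$. In the full space their rate function was found by Georgiou and Sepp\"al\"ainen \cite{GS13}. To our knowledge the half-space problem has been open for every value of $u$. The wall creates a competition that is absent in the full space: an unusually large partition function can come from a favorable corridor in the bulk or from a favorable stretch of wall. We solve the problem for all $a$ and $u$. On the boundary we obtain the exact prefactors of the upper tail as well as its rate.

\subsection{Main results and proof idea}

For $n\ge2$ and $p>0$, the moment $\E Z_n^p$ is finite exactly when $p<p_*:=\min(2a,a+u)$. The relation $p=z+z\wedge u$ is an increasing bijection from $z\in(u_-,a)$ to $p\in(0,p_*)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(p)=G(z)+G(z\wedge u)=
\begin{cases}2G(p/2),&p\le 2u,\\ G(u)+G(p-u),&p\ge 2u.\end{cases}
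\end{equation}
Define also $I(r)=+\infty$ for $r<G'(0)$, and
\begin{equation}\label{eq:I}
I(r)=(z+z\wedge u)\,r-G(z)-G(z\wedge u)\qquad\text{for } r=G'(z),\ z\in[0,a).
\end{equation}

\begin{theorem}[Precise moments and upper tail]\label{thm:main}
Fix $z\in(u_-,a)$, and put $p=z+z\wedge u$, $r=G'(z)$ and $v=G''(z)$. As $n\to\infty$,
\begin{enumerate}
\item[(i)] $\E Z_n^p=(A+o(1))\,n^{-\gamma}e^{n\Lambda(p)}$,
\item[(ii)] $\P(\log Z_n>nr)=(B+o(1))\,n^{-\gamma-1/2}e^{-nI(r)}$,
\end{enumerate}
with the following constants.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|c|c|c}
&\gamma&A&B\\\hline
z<u\ \ (\text{unbound})&\dfrac32&\dfrac{\Gamma(2z)^3\,\Gamma(u-z)^2}{2\sqrt\pi\,v^{3/2}\,\Gamma(u+z)^2}&\dfrac{A}{p\sqrt{\pi v}}\\
z=u\ \ (\text{critical})&\dfrac12&\dfrac{\Gamma(2z)}{\sqrt{\pi v}}&\dfrac{A}{2p\sqrt{\pi v}}\\
z>u\ \ (\text{bound})&0&\dfrac{\Gamma(2z)}{\Gamma(z-u)}&\dfrac{A}{p\sqrt{2\pi v}}
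\end{array}
\]
\end{theorem}

Thus the pinning threshold of the $p$-th moment is $u=p/2$. If $0<u<a$, the wall does not affect the typical free energy, but it does affect the rate of deviations above $r=G'(u)$. At that point $I''$ drops by a factor of two.

\begin{theorem}[Full LDP at speed $n$]\label{thm:ldp}
The sequence $n^{-1}\log Z_n$ satisfies the large deviation principle with speed $n$ and rate function $I$. For $p\le0$, with $b=u\wedge0$,
\[
\lim_{n\to\infty}\frac1n\log\E Z_n^p=
\begin{cases}G(b)+G(p-b),&b\le p\le0,\\ G(b)+(p-b)G'(0),&p\le b.\end{cases}
\]
\end{theorem}

In particular, when $u<0$ the lower deviations have speed $n$ down to the bulk free energy $G'(0)$. For endpoints away from the wall, set
\[
U_p(y)=\log\frac{\Gamma(a-y)}{\Gamma(a-y+p)},\qquad V_p(y)=\log\frac{\Gamma(a+y-p)}{\Gamma(a+y)},\qquad p-a<y<a.
\]

\begin{theorem}[Endpoints in the bulk]\label{thm:bulk}
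Let $s>t>0$ and $0<p<p_*$. Then
\[
\lim_{n\to\infty}\frac1n\log\E\, Z(\lfloor sn\rfloor,\lfloor tn\rfloor)^p=\Lambda_{s,t}(p):=\inf_{p-a<y<a,\ y\le u}\{sU_p(y)+tV_p(y)\}.
\]
For $r>\Lambda_{s,t}'(0+)$,
\[
\lim_{n\to\infty}\frac1n\log\P\big(\log Z(\lfloor sn\rfloor,\lfloor tn\rfloor)>nr\big)=-\sup_{0<p<p_*}\{pr-\Lambda_{s,t}(p)\}.
\]
\end{theorem}

This is the full-space formula of \cite{GS13} with the added constraint $y\le u$.

\begin{remark}
The case $p=1$ of Theorem \ref{thm:main} (i) can be checked by hand. When $p_*>1$, decomposing a path at its visits to the wall gives
\[
\sum_{n\ge1}\E Z_n\,x^n=\frac{x}{u-\frac12+\sqrt{(a-\frac12)^2-x}},
\]
and the dominant singularity yields the three values of $A$. We do not treat deviations at speed $n^2$, and our $o(1)$ terms are not claimed to be uniform in $z$.
\end{remark}

The proof of Theorem \ref{thm:main} starts from the Fredholm Pfaffian formula of Imamura, Mucciconi and Sasamoto \cite{IMS22} for $\E e^{-sZ_n}$. We recover moments by differentiating in $s$ and integrating against a power of $s$, as Das and Tsai \cite{DT21} did for the stochastic heat equation. We bound the higher Pfaffians by Hadamard's inequality, as Lin \cite{Lin20} did on the half-line.

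The difficulty is the boundary parameter. It enters the kernel through a sequence of poles at $u,u+1,\dots$. When $p>2u$ these poles lie on the wrong side of the saddle point, and an estimate that lets both variables of the kernel meet them is exponentially too large. We rewrite the Pfaffian in a basis adapted to $u$, in which each particle has one component with these poles and one without. The product of the bounds for the two components is then governed by $\Lambda$ in all three regimes. The same basis allows us to continue the formula to $u\le0$. The first term of the expansion therefore gives $\E Z_n^P$, for complex $P$, with an exponentially small error. Part (ii) follows by Fourier inversion.

\subsection{Previous results}

\subsubsection{Full space}
The log-gamma polymer was introduced in \cite{Sep12}. Its Lyapunov exponents and rate function were computed in \cite{GS13} from the stationary model. We use those results for Theorems \ref{thm:ldp} and \ref{thm:bulk}, but not for Theorem \ref{thm:main}. Fractional moments were extracted from Fredholm determinants in \cite{DT21} for the KPZ equation and in \cite{DZ22} for ASEP.

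\subsubsection{Half space}
That the pinning threshold depends on the order of the moment goes back to Kardar's replica computation \cite{Kar85}. The algebraic structure of our model was developed in \cite{OSZ14,BBC20,IMS22}. Its behavior on the scale of typical fluctuations is studied in \cite{IMS22,BCD23,DZ23,ZZ26,Zha26}. The closest result on upper large deviations is \cite{Lin20}. It finds the Lyapunov exponents and the upper tail rate, without prefactors, for the continuum model at its critical boundary parameter, which corresponds to $u=0$. Physics predictions for the continuum model appear in \cite{KLD18}.

\medskip\noindent\textbf{Outline.}
Section \ref{sec:overview} reduces Theorem \ref{thm:main} to three propositions, which are proved in Sections \ref{sec:leading}, \ref{sec:pf} and \ref{sec:rem}. Section \ref{sec:ldp} proves Theorems \ref{thm:ldp} and \ref{thm:bulk}. Appendix \ref{sec:app} collects elementary facts about $G$.

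\section{Proof of Theorem \ref{thm:main}: reduction to three propositions}\label{sec:overview}

Vertical lines are oriented upward. Constants $C,c>0$ may change from line to line and do not depend on $n$ unless we say so. Put
\[
h(w)=\frac{\Gamma(2w)\Gamma(u-w)}{\Gamma(u+w)}\,e^{nG(w)},\qquad
S(w,w')=h(w)h(w')\frac{\sin\pi(w-w')}{\sin\pi(w+w')}.
\]

\begin{theorem}[\cite{IMS22}; see also {\cite[Theorem 5.1]{ZZ26}}]\label{thm:IMS}
Let $u>0$, $0<d<\min(a,u,\frac12)$ and $nd>1$. Set
\[
k(X,Y)=\int_{d+\ii\R}\int_{d+\ii\R}e^{-Xw-Yw'}S(w,w')\dd{w}\dd{w'},\qquad
\mathsf L=\begin{pmatrix}k&-\partial_Yk\\-\partial_Xk&\partial_X\partial_Yk\end{pmatrix}.
\]
Then for $s>0$,
\[
\E e^{-sZ_n}=1+\sum_{L\ge1}\frac{(-1)^L}{L!}\int_{(-\log s,\infty)^L}\Pf[\mathsf L(X_i,X_j)]_{i,j=1}^L\,dX .
\]
\end{theorem}

The basis mentioned in the introduction is
\[
h_1(w)=h(w)\frac{\sin\pi(w-u)}{\pi}=-\frac{\Gamma(2w)\,e^{nG(w)}}{\Gamma(u+w)\Gamma(1-u+w)},\qquad h_2(w)=h(w)\cos\pi(w-u).
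\]
In the strip $0<\Re w<a$, the function $h_1$ is holomorphic. The function $h_2$ has at most simple poles there, at the points $u+j$ with $j\in\Z_{\ge0}$. The residues are $-\rho_j$, where
\[
\rho_j=\frac{(2u+j)(2u+j+1)\cdots(2u+2j-1)}{j!}\,e^{nG(u+j)},\qquad \rho_0=e^{nG(u)}.
\]
For the next definition we allow complex $u$ with $\Re u>-a$.

\begin{defin}\label{def:K}
For $d\in(0,a)$ with $d\notin\Re u+\Z_{\ge0}$, define complex measures
\[
\mu_1^d=h_1(w)\dd{w}\Big|_{d+\ii\R},\qquad
\mu_2^d=h_2(w)\dd{w}\Big|_{d+\ii\R}+\sum_{j\ge0:\ \Re u+j<d}\rho_j\,\delta_{u+j}.
\]
Call $d\in(0,a)$ \emph{admissible} if $d\notin\Z\pm\Re u$. For admissible $d,d'$ and large $n$, let $K$ be the $2\times2$ kernel
\[
K_{\alpha\beta}(x,y)=\iint\frac{w-w'}{w+w'}\,e^{-xw-yw'}\mu_\alpha^d(dw)\,\mu_\beta^{d'}(dw'),\qquad x,y\in\R.
\]
A pair of equal atoms contributes zero. For atoms $u+j$ and $u+k$ with $j>k$, the denominator $2u+j+k$ is one of the factors of $\rho_j$, and it is cancelled against that factor. The case $j<k$ is symmetric.
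\end{defin}

Lemma \ref{lem:K} below shows that $K$ does not depend on $d,d'$. Let $\sigma(x)=x/(1+x)$ and
\begin{equation}\label{eq:FL}
F_L(s)=\frac1{L!}\int_{\R^L}\Pf[K(x_i,x_j)]_{i,j=1}^L\prod_{i=1}^L\sigma(se^{x_i})\,dx_i .
\end{equation}

\begin{prop}\label{prop:dual}
For every real $u>-a$ and all large $n$, we have $\E e^{-sZ_n}=1+\sum_{L\ge1}F_L(s)$ for all $s>0$.
\end{prop}

The term $L=1$ will produce the following single integral. For $\Re P=p\in(0,p_*)$, set
\begin{equation}\label{eq:M}
M_n(P)=\Gamma(P)\int(2w-P)\,h_1(P-w)\,\mu_2^d(dw).
\end{equation}
Here $d$ is any point of $(0,p)\cap(p-a,a)$ outside $u+\Z_{\ge0}$. By the residue theorem the choice does not matter.

\begin{prop}\label{prop:rem}
Fix $p\in(0,p_*)$ and $T>0$. There is $c>0$ such that, uniformly in $|t|\le T$,
\[
\E Z_n^{p+\ii t}=M_n(p+\ii t)+O\big(e^{n(\Lambda(p)-c)}\big).
\]
\end{prop}

\begin{prop}\label{prop:lead}
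In the notation of Theorem \ref{thm:main}, let
\[
\varphi_n(\tau)=n^{\gamma}e^{-n\Lambda(p)-\ii\sqrt n\,\tau r}M_n(p+\ii\tau/\sqrt n).
\]
Then $\varphi_n$ converges pointwise to an integrable function $\varphi$ with $\varphi(0)=A$ and $\frac1{2\pi}\int\varphi=pB$. For each $T$ there are an integrable function $\Phi$ and $c>0$ such that $|\varphi_n(\tau)|\le\Phi(\tau)+e^{-cn}$ for $|\tau|\le T\sqrt n$ and large $n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is the case $t=\tau=0$ of the last two propositions. For (ii) we use the smoothing method of \cite{Sto65}. Consider the positive measures
\[
\nu_n(dx)=n^{\gamma+1/2}e^{-n\Lambda(p)}\,\E\big[Z_n^p;\ \log Z_n-nr\in dx\big].
\]
Let $f(x)=\frac1{2\pi}\int\hat f(t)e^{\ii tx}dt$ be integrable, with $\hat f$ continuous and compactly supported. The two propositions and dominated convergence give
\begin{equation}\label{eq:llt}
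\int f\,d\nu_n=\frac1{2\pi}\int\hat f(\tau/\sqrt n)\varphi_n(\tau)\,d\tau+o(1)\longrightarrow pB\int f(x)\,dx.
\end{equation}
Choose a strictly positive $f_0$ of this kind, for instance a sum of two Fej\'er kernels with incommensurable scales. Apply \eqref{eq:llt} to $e^{\ii\theta x}f_0(x)$ for each $\theta\in\R$. By L\'evy's continuity theorem, $f_0\,d\nu_n\to pBf_0\,dx$ weakly. Hence $\nu_n\to pB\,dx$ vaguely.

Translating $f_0$ does not change $|\hat f_0|$. So the same computation bounds $\int f_0(x-y)\nu_n(dx)$, and hence $\nu_n([y,y+1])$, uniformly in $y$ and large $n$. Since $I(r)=pr-\Lambda(p)$, we conclude that
\[
n^{\gamma+1/2}e^{nI(r)}\,\P(\log Z_n>nr)=\int_{(0,\infty)}e^{-px}\nu_n(dx)\longrightarrow B.\qedhere
\]
\end{proof}

\section{Asymptotics of $M_n$: proof of Proposition \ref{prop:lead}}\label{sec:leading}

Write $P=p+\ii\tau/\sqrt n$, with $|\tau|\le T\sqrt n$. By Lemma \ref{lem:decay} (a) and the monotonicity of $(1+x/n)^n$ in $n$,
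\begin{equation}\label{eq:dom}
\big|e^{nG(d+\ii\eta/\sqrt n)}\big|\le Ce^{nG(d)}(1+\eta^2)^{-4},\qquad\eta\in\R,
\end{equation}
for large $n$, uniformly for $d$ in compact subsets of $(0,a)$.

\smallskip\noindent\textbf{Case 1: $z<u$.}
Here $p=2z$. Take $d=z$ in \eqref{eq:M}, so that there are no atoms. Symmetrize under $w\mapsto P-w$, using
\begin{equation}\label{eq:wedge}
h_1(w)h_2(w')-h_2(w)h_1(w')=\frac1\pi h(w)h(w')\sin\pi(w-w').
\end{equation}
With $w=P/2+\ii y$, this gives
\[
M_n(P)=\frac{\Gamma(P)}{2\pi^2}\int_\R y\sinh(2\pi y)\,h\big(\tfrac P2+\ii y\big)h\big(\tfrac P2-\ii y\big)\,dy .
\]
Put $y=\eta/\sqrt n$. By Lemma \ref{lem:decay} (b) and \eqref{eq:dom}, the integrand of $\varphi_n(\tau)$ is bounded by
\[
C\eta^2\big(1+(\tau/2+\eta)^2\big)^{-4}\big(1+(\tau/2-\eta)^2\big)^{-4},
\]
which is integrable in $(\tau,\eta)$. Taylor expansion of $G$ at $z$ yields
\[
\varphi(\tau)=\frac{\Gamma(2z)}{2\pi^2}\Big(\frac{\Gamma(2z)\Gamma(u-z)}{\Gamma(u+z)}\Big)^2\int_\R2\pi\eta^2e^{-v\eta^2-v\tau^2/4}d\eta=Ae^{-v\tau^2/4}.
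\]
Thus $\frac1{2\pi}\int\varphi=A/\sqrt{\pi v}=pB$.

\smallskip\noindent\textbf{Case 2: $z=u$.}
Here $p=2u$. Take $d=u-n^{-1/2}$, so again there are no atoms. Write
\[
w=u+\omega/\sqrt n,\qquad P-w=u+\zeta/\sqrt n,\qquad \Re\omega=-1,\quad\zeta=\ii\tau-\omega .
\]
As $w\to u$ we have $e^{-nG(w)}h_1(w)\to-1$ and $(u-w)e^{-nG(w)}h_2(w)\to1$. Hence
\[
(2w-P)h_1(P-w)h_2(w)\,e^{-nG(w)-nG(P-w)}\longrightarrow\frac{\omega-\zeta}{\omega}.
\]
The left side is $O(|\omega-\zeta|)$ by Lemma \ref{lem:decay} (b). Also $G(u-n^{-1/2})+G(u+n^{-1/2})=2G(u)+O(1/n)$. So \eqref{eq:dom} provides a bound that is integrable in $(\omega,\zeta)$, and
\[
\varphi(\tau)=\Gamma(2u)\int_{-1+\ii\R}\frac{\omega-\zeta}{\omega}\,e^{v(\omega^2+\zeta^2)/2}\dd{\omega}.
\]
At $\tau=0$ the fraction equals $2$, so $\varphi(0)=\Gamma(2u)/\sqrt{\pi v}=A$. To integrate over $\tau$, use $\zeta\in1+\ii\R$ as the variable. The term $\zeta/\omega$ integrates to zero, which leaves $\frac1{2\pi}\int\varphi=\Gamma(2u)/(2\pi v)=pB$.

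\smallskip\noindent\textbf{Case 3: $z>u$.}
Here $p=z+u$. Take $d\in(u\vee0,p/2)$ outside $u+\Z_{\ge0}$. The line and the atoms with $j\ge1$ each contribute $O(e^{n(G(y)+G(p-y))})$ for some $y\in(u,p/2)$. By Lemma \ref{lem:G} (a), this is exponentially smaller than $e^{n\Lambda(p)}$. The atom at $u$ contributes
\[
\Gamma(P)(2u-P)h_1(P-u)\,e^{nG(u)}=\frac{\Gamma(2P-2u)}{\Gamma(P-2u)}\,e^{n(G(u)+G(P-u))}.
\]
Thus $\varphi(\tau)=Ae^{-v\tau^2/2}$, with domination from \eqref{eq:dom}, and $\frac1{2\pi}\int\varphi=A/\sqrt{2\pi v}=pB$. \qed

\section{Bounding the Pfaffian and proof of Proposition \ref{prop:dual}}\label{sec:pf}

\subsection{The kernel}
By Lemma \ref{lem:decay}, for admissible $d$ and large $n$,
\begin{equation}\label{eq:line}
\int_\R(1+|y|)\,|h_\alpha(d+\ii y)|\,dy\le Ce^{nG(d)},\qquad\alpha=1,2 .
\end{equation}
In particular, the integrals in Definition \ref{def:K} converge absolutely.

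\begin{lemma}\label{lem:K}
The kernel $K$ does not depend on the admissible $d,d'$, and it is holomorphic in $u$. It satisfies $K_{\alpha\beta}(x,y)=-K_{\beta\alpha}(y,x)$.
\end{lemma}

\begin{proof}
Suppose first that $2u\notin\Z$. Fix $d'$, and let
\[
R(w)=\int\frac{w-w'}{w+w'}e^{-yw'}\mu_\beta^{d'}(dw').
\]
In the strip $0<\Re w<a$, this function grows at most linearly in $|\Im w|$. It is holomorphic apart from possible simple poles at the points $-u-j$. These points are zeros of $h_\alpha$, because of the factor $1/\Gamma(u+w)$, and they are not poles of $h_2$. So the only poles of $h_\alpha(w)R(w)e^{-xw}$ are those of $h_2$. When the line crosses $u+j$, the residue is compensated by the atom $\rho_j\delta_{u+j}$. This proves independence of $d$, and the same argument applies to $d'$.

Now fix any $u_0$ and a pair $d,d'$ admissible for it. For $u$ near $u_0$, the pair stays admissible and the index sets of the atoms do not change. Every term involving a line is holomorphic in $u$. So is every term involving two atoms, after the cancellation in Definition \ref{def:K}. This proves holomorphy, and by continuity it extends the independence to $2u\in\Z$. Antisymmetry follows by exchanging $w$ and $w'$.
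\end{proof}

\subsection{The Pfaffian}
Call $q>0$ \emph{generic} if $q\notin\Z$ and $q\notin\Z\pm2\Re u$.

\begin{lemma}\label{lem:pf}
Let $u$ be real, and let $Q\subset(0,p_*)$ be a finite set of generic numbers. Put
\[
\psi(x)=\min_{q\in Q}e^{-qx+n\Lambda(q)}.
\]
There is $C$ such that for all large $n$, all $L\ge1$ and all $x_1,\dots,x_L\in\R$,
\begin{equation}\label{eq:pf}
\big|\Pf[K(x_i,x_j)]_{i,j=1}^L\big|\le(CL)^{L/2}\prod_{i=1}^L\psi(x_i).
\end{equation}
For complex $u$ and a generic $q<\min(2a,a+\Re u)$, the same bound holds with $\psi(x)=e^{-qx}$. In that case $C$ may depend on $n$, and it is locally uniform in $u$.
\end{lemma}

\begin{proof}
We choose the lines of integration separately for each point $x$. Let $q\in Q$ attain the minimum in $\psi(x)$, and set
\[
\mathcal Y=\{q/2\}\cup\{u+j:\ j\ge0,\ u+j<q/2\}.
\]
Let $y\in\mathcal Y$ maximize $-yx+nG(y)$. For the component $\alpha=2$ use the line $d=q/2$, and for $\alpha=1$ use the line $d=q-y$. Both lie in $(0,a)$ because $q<p_*$, and both are admissible because $q$ is generic. Put
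\[
\psi_2(x)=e^{-yx+nG(y)},\qquad\psi_1(x)=e^{-(q-y)x+nG(q-y)}.
\]
Since $u\wedge\frac q2\le y\le\frac q2$, Lemma \ref{lem:G} (a) gives $G(y)+G(q-y)\le\Lambda(q)$. Therefore
\begin{equation}\label{eq:legs}
\psi_1(x)\psi_2(x)\le\psi(x).
\end{equation}

Only finitely many lines occur. If at least one of $w,w'$ lies on such a line, and the other lies on a line or is an atom, then $|w+w'|\ge c$. Consequently $|w-w'|/|w+w'|\le C(1+|w|)(1+|w'|)$. A pair of atoms has a bounded coefficient, apart from its factors $e^{nG}$. By \eqref{eq:line} and the choice of $y$,
\[
|K_{\alpha\beta}(x,x')|\le C\psi_\alpha(x)\psi_\beta(x').
\]
Divide the row and the column with index $(i,\alpha)$ by $\psi_\alpha(x_i)$. This produces a skew-symmetric $2L\times2L$ matrix with entries bounded by $C$. By Hadamard's inequality its determinant is at most $(2LC^2)^L$. Take the square root and use \eqref{eq:legs}.

For complex $u$, replace $u$ by $\Re u$ in $\mathcal Y$, and absorb all factors $e^{nG}$ into $C$. The argument is otherwise the same.
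\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}
We use two standard Pfaffian integration identities \cite{dB55,Rai00}. For an antisymmetric kernel $D$,
\begin{align}
\Pf\Big[\int(f_ig_j-g_if_j)\Big]_{i,j=1}^{2L}&=\frac1{L!}\int\det\big[f_i(x_1),g_i(x_1),\dots,f_i(x_L),g_i(x_L)\big]_{i=1}^{2L},\label{eq:db1}\\
\Pf\Big[\iint D(w,w')f_i(w)f_j(w')\Big]_{i,j=1}^{2L}&=\frac1{(2L)!}\int\Pf[D(w_i,w_j)]\,\det[f_i(w_j)].\label{eq:db2}
\end{align}

First let $u>0$, and choose an admissible $d<\min(a,u,\frac12)$. There are no atoms. Apply \eqref{eq:db2} to the Pfaffian in Theorem \ref{thm:IMS}, and integrate over $X$ by \eqref{eq:db1}. The $L$-th term of that expansion becomes
\begin{equation}\label{eq:sym}
\frac1{(2L)!}\int_{(d+\ii\R)^{2L}}\Pf\big[s^{w_i+w_j}S(w_i,w_j)\big]\,\Pf\Big[\frac{w_i-w_j}{w_i+w_j}\Big]\prod_{i=1}^{2L}\dd{w_i}.
\end{equation}
For $0<\Re q<1$ we have $\int_\R\sigma(se^x)e^{-qx}dx=\pi s^q/\sin\pi q$. Together with \eqref{eq:wedge}, this gives
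\[
s^{w+w'}S(w,w')=\int_\R\sigma(se^x)\,e^{-x(w+w')}\big(h_1(w)h_2(w')-h_2(w)h_1(w')\big)\,dx .
\]
Expand the first Pfaffian in \eqref{eq:sym} by \eqref{eq:db1}, and integrate over the $w_i$ by \eqref{eq:db2}. The result is $F_L(s)$. All these integrals converge absolutely by \eqref{eq:line}.

Now let $u\le0$. Fix a large $n$, and let the boundary parameter vary in a small complex neighborhood of $[u,1]$. The Laplace transform is holomorphic in this parameter, as one sees by writing it as an integral against the densities of the weights. Near each point, apply Lemma \ref{lem:pf} with a generic $q<\min(1,a+u)$. By compactness, finitely many such choices suffice, so one lower bound on $n$ works throughout. We obtain $|F_L(s)|\le(CL)^{L/2}/L!$ locally uniformly in the parameter. By Lemma \ref{lem:K}, the series is holomorphic as well. The two sides agree on $(\frac12,1)$, so they agree at $u$. \qed

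\section{Proof of Proposition \ref{prop:rem}}\label{sec:rem}

Let $P=p+\ii t$ and $m=\lfloor p\rfloor+1$, and write $F(s)=\E e^{-sZ_n}$. By Fubini's theorem,
\begin{equation}\label{eq:frac}
\E Z_n^P=\frac1{\Gamma(m-P)}\int_0^\infty s^{m-P-1}(-\partial_s)^mF(s)\,ds .
\end{equation}
The factor $1/\Gamma(m-P)$ is bounded for $|t|\le T$.

\smallskip\noindent\emph{Step 1: parameters.}
By Lemma \ref{lem:G} (b), $\Lambda(q)/q$ is strictly increasing. Choose a generic $q_0<\min(1,p)$ and a number $r_0$ with
\[
\Lambda(q_0)/q_0<r_0<\Lambda(p)/p,
\]
and put $s_0=e^{-nr_0}$. The same monotonicity gives a constant $c_0$ with $0<c_0\le q_0r_0-\Lambda(q_0)$ and the following property. For all $q$ near $p$, and every decomposition $m=j_1+\dots+j_k$ into $k\ge2$ positive integers,
\begin{equation}\label{eq:gap}
\sum_{i=1}^k\Lambda(qj_i/m)\le\Lambda(q)-c_0 .
\end{equation}
Choose $q_0<q_-<p<q_+<\min(m,p_*)$ so close to $p$ that \eqref{eq:gap} holds for $q_\pm$ and $\Lambda(q_\pm)\le\Lambda(p)+c_0/2$. We also arrange that all elements of
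\[
Q=\{q_0\}\cup\{q_\pm j/m:\ 1\le j\le m\}
\]
are generic. Let $\psi$ be as in Lemma \ref{lem:pf}, and set $T_j(s)=\int_\R\sigma(se^x)^j\psi(x)\,dx$ for $j\ge1$. A beta integral shows that
\begin{equation}\label{eq:T}
T_j(s)\le Cs^qe^{n\Lambda(q)}\qquad\text{for } q\in Q,\ q<j\le m.
\end{equation}

For $j\ge1$ we have $|s^j\partial_s^j\sigma(se^x)|\le j!\,\sigma(se^x)^j$. There are at most $L^m$ ways to write $m$ as an ordered sum of $L$ nonnegative integers. So Leibniz's rule and \eqref{eq:pf} give
\begin{equation}\label{eq:der}
|s^m\partial_s^mF_L(s)|\le\frac{m!\,L^m(CL)^{L/2}}{L!}\max_{j_1+\dots+j_L=m}\ \prod_{i=1}^LT_{j_i\vee1}(s).
\end{equation}
Bounds of this form also hold for lower derivatives. They are summable in $L$, locally uniformly in $s>0$. Hence the series in Proposition \ref{prop:dual} may be differentiated term by term.

\smallskip\noindent\emph{Step 2: the term $L=1$.}
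We claim that replacing $F$ by $F_1$ in \eqref{eq:frac} gives $M_n(P)$. We have $|K_{12}(x,x)|\le C\psi(x)$, and $e^{px}\psi(x)$ is integrable because $q_-<p<q_+$. Moreover
\[
(-\partial_s)^m\sigma(se^x)=-m!\,e^{mx}(1+se^x)^{-m-1}.
\]
So Fubini's theorem and a beta integral give
\[
\frac1{\Gamma(m-P)}\int_0^\infty s^{m-P-1}(-\partial_s)^mF_1(s)\,ds=-\Gamma(P+1)\int_\R e^{Px}K_{12}(x,x)\,dx .
\]
In the definition of $K_{12}$, take an admissible $d'\in(0,p)\cap(p-a,a)$. For each $w'$ in the support of $\mu_2^{d'}$, move the $w$-line to $\Re w=p-\Re w'\in(0,a)$. No pole is crossed, since $h_1$ vanishes at each point $-u-j$ of the strip. With $\zeta=w+w'$ we obtain
\[
K_{12}(x,x)=\int_{p+\ii\R}e^{-x\zeta}N(\zeta)\dd{\zeta},\qquad
N(\zeta)=\int\frac{\zeta-2w'}{\zeta}\,h_1(\zeta-w')\,\mu_2^{d'}(dw').
\]
The function $N$ is continuous and integrable on this line. By Fourier inversion, $\int e^{Px}K_{12}(x,x)\,dx=N(P)$. Finally $-\Gamma(P+1)N(P)=M_n(P)$, which proves the claim.

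It remains to show that
\begin{equation}\label{eq:two}
\int_{s_0}^\infty s^{-p-1}\big(|s^m\partial_s^mF|+|s^m\partial_s^mF_1|\big)\,ds+\sum_{L\ge2}\int_0^{s_0}s^{-p-1}|s^m\partial_s^mF_L|\,ds\le Ce^{n(\Lambda(p)-c)} .
\end{equation}

\smallskip\noindent\emph{Step 3: the range $s\ge s_0$.}
We have $|s^m\partial_s^mF(s)|=\E[(sZ_n)^me^{-sZ_n}]\le C$. By \eqref{eq:T} and \eqref{eq:der},
\[
|s^m\partial_s^mF_1(s)|\le Cs^{q_0}e^{n\Lambda(q_0)}\le C(s/s_0)^{q_0}.
\]
Since $q_0<p$, the first integral in \eqref{eq:two} is at most $Cs_0^{-p}=Ce^{npr_0}$. This suffices, because $pr_0<\Lambda(p)$.

\smallskip\noindent\emph{Step 4: the range $s\le s_0$.}
Let $L\ge2$ and $q\in\{q_-,q_+\}$, and consider one of the products in \eqref{eq:der}. If $j_i\ge1$, apply \eqref{eq:T} with exponent $qj_i/m<j_i$. If $j_i=0$, use
\[
T_1(s)\le Cs_0^{q_0}e^{n\Lambda(q_0)}\le Ce^{-c_0n}.
\]
Either some $j_i$ vanishes, or all of them are positive and \eqref{eq:gap} applies. In both cases
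\[
\prod_{i=1}^LT_{j_i\vee1}(s)\le C^Ls^qe^{n(\Lambda(q)-c_0)}\le C^Ls^qe^{n(\Lambda(p)-c_0/2)}.
\]
Use $q_+$ for $s\le1$ and $q_-$ for $s>1$. The integrals against $s^{-p-1}ds$ are then finite, and the sum over $L$ converges. This proves \eqref{eq:two}. \qed

\section{Proofs of Theorems \ref{thm:ldp} and \ref{thm:bulk}}\label{sec:ldp}

Let $Z^\square_{\mathbf v}$ be the full-space partition function from $0$ to $\mathbf v\in\Z_{\ge0}^2$. Its weights are i.i.d.\ with $1/Y\sim\mathrm{Gamma}(2a)$, and the initial weight is omitted.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2, Corollary 2.5]{GS13}}]\label{thm:GS}
Let $s,t>0$ and $\mathbf v_n=(\lfloor sn\rfloor,\lfloor tn\rfloor)$.
\begin{enumerate}
\item[(a)] Put $g(s,t)=\inf_{|y|<a}\{-s\Psi(a-y)-t\Psi(a+y)\}$. For $\epsilon>0$, the probability that $\log Z^\square_{\mathbf v_n}\le n(g(s,t)-\epsilon)$ is superexponentially small in $n$.
\item[(b)] For $0<p<2a$, we have $n^{-1}\log\E(Z^\square_{\mathbf v_n})^p\to\inf_{p-a<y<a}\{sU_p(y)+tV_p(y)\}$.
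\end{enumerate}
\end{theorem}

The functions $U_p$ and $V_p$ are strictly convex, with $U_p$ increasing and $V_p$ decreasing. Moments are supermultiplicative, so (b) implies
\begin{equation}\label{eq:fek}
\E(Z^\square_{\mathbf v})^p\le\exp\big(v_1U_p(y)+v_2V_p(y)\big),\qquad p-a<y<a.
\end{equation}
On the axes this follows directly, since both functions are at least $\log\E Y^p$.

For lower bounds we use \emph{chains of rectangles}. Take two points of $\HH$ whose displacement is $n(s,t)+O(1)$, with $s,t>0$, and let $\delta$ be small. Place rectangles with sides $\lfloor\delta sn\rfloor$ and $\lfloor\delta tn\rfloor$ corner to corner along the segment between the points. Shift the chain to the right by $\lceil C\delta n\rceil$, and discard the last $C'$ rectangles. For suitable $C,C'$ depending only on $(s,t)$, the chain lies strictly below the diagonal. It can be joined to the two points by fixed off-diagonal up-right paths of total length $O(\delta n)$. The partition function between the points is at least the product of the partition functions of the rectangles and the weights of these two paths. These factors are independent.

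\subsection{Lower deviations}
The law of $Z_n$ is unchanged when the parameter of the diagonal is exchanged with that of the first row \cite[Proposition 8.1]{BBC20}. We need this only for $u>0$, since both Laplace transforms are holomorphic in $u$ for $\Re u>-a$. Decomposing at the exit from the first row, we get
\begin{equation}\label{eq:row}
Z_n\overset{d}=\sum_{k=2}^ne^{S_k}W_k,\qquad S_k=\sum_{i=1}^k\log\widetilde Y_i .
\end{equation}
Here the $1/\widetilde Y_i$ are i.i.d.\ $\mathrm{Gamma}(a+u)$. The variable $W_k$ is the partition function in $\HH$ from $(k,2)$ to $(n,n)$, in an independent environment in which all weights have the bulk law. Write
\[
g(x)=g(1-x,1)=\inf_{|y|<a}\{G'(y)+x\Psi(a-y)\},\qquad0\le x\le1 .
\]

\begin{lemma}\label{lem:W}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] With probability tending to one, $\log W_k\le n(g(k/n)+\epsilon)$ for all $k$.
\item[(b)] For fixed $x\in[0,1)$ and $k=2\vee\lfloor xn\rfloor$, the probability that $\log W_k\le n(g(x)-\epsilon)$ is superexponentially small.
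\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $g$ is continuous on $[0,1]$. By compactness, finitely many values of $y$ approximate its defining infimum uniformly within $\epsilon/2$. As $p\downarrow0$, we have $U_p(y)/p\to-\Psi(a-y)$ and $V_p(y)/p\to-\Psi(a+y)$. Apply \eqref{eq:fek} with a small fixed $p$, then Markov's inequality and a union bound over $k$.

(b) Use a chain of rectangles and Theorem \ref{thm:GS} (a). For small $\delta$, the rectangles contribute at least $n(g(x)-\epsilon/2)$ to $\log W_k$, outside a superexponentially unlikely event. All negative moments of the weights are finite. So for any $\lambda>0$, the joining paths contribute less than $-\epsilon n/2$ with probability at most $\exp(-\lambda\epsilon n/2+C(\lambda)\delta n)$. Let $\delta\to0$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Since $g(0)=G'(0)$, the term $k=2$ of \eqref{eq:row} shows that deviations below $G'(0)$ are superexponentially unlikely. Now suppose $u<0$ and $r=G'(z)$ with $0<z<|u|$. We prove that
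\begin{equation}\label{eq:low}
n^{-1}\log\P(\log Z_n\le nr)\longrightarrow-I(r).
\end{equation}

The function
\[
\xi(y)=\frac{G''(y)}{\Psi'(a-y)}=1-\frac{\Psi'(a+y)}{\Psi'(a-y)}
\]
is increasing and maps $[0,a)$ onto $[0,1)$. The infimum defining $g(\xi(y))$ is attained at $y$, so $g'(\xi(y))=\Psi(a-y)$. Let $y(x)$ be $\xi^{-1}(x)$ truncated to the interval $[z,|u|]$, and put
\[
\phi(x)=-\int_0^x\Psi(a-y(x'))\,dx',\qquad\lambda(x)=|u|-y(x).
\]
Then $\phi+g=r$ on $J=[\xi(z),\xi(|u|)]$. To the left and right of $J$, testing the infimum with $y=z$ and $y=|u|$ gives $\phi+g\le r$.

The relative entropy of $\mathrm{Gamma}(a-y)$ with respect to $\mathrm{Gamma}(a+u)$ is
\[
H(y)=(|u|-y)\Psi(a-y)-\log\Gamma(a-y)+\log\Gamma(a+u).
\]
It satisfies $H(|u|)=0$ and $H'(y)=-(|u|-y)\Psi'(a-y)$. Therefore
\begin{equation}\label{eq:ent}
\int_0^1H(y(x))\,dx=-\int_z^{|u|}H'(y)\xi(y)\,dy=\int_z^{|u|}(|u|-y)G''(y)\,dy=I(r).
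\end{equation}

For the lower bound, change the law of $1/\widetilde Y_k$ to $\mathrm{Gamma}(a-y(k/n))$. Under the new law, $\max_k|S_k/n-\phi(k/n)|\to0$ in probability. By \eqref{eq:ent}, the log-likelihood ratio divided by $n$ tends to $I(r)$ in probability. Lemma \ref{lem:W} (a) then gives
\[
\liminf_{n\to\infty}n^{-1}\log\P\big(\log Z_n\le n(r+\epsilon)\big)\ge-I(r).
\]
Since $I$ is continuous, this is the lower bound in \eqref{eq:low}.

For the upper bound, approximate $\lambda$ uniformly by a nonincreasing, left-continuous step function $\tilde\lambda$ with values in $[0,|u|]$. Choose it so that its jumps lie in $J$ and $\tilde\lambda(1)=0$. Suppose the sum in \eqref{eq:row} is at most $e^{nr}$. By Lemma \ref{lem:W} (b), outside a superexponentially unlikely event we have $S_{\lfloor xn\rfloor}\le n(\phi(x)+\epsilon)$ at every jump $x$. Summation by parts gives
\[
\sum_k\tilde\lambda(k/n)\log\widetilde Y_k\le n\int_0^1\tilde\lambda\phi'\,dx+|u|\epsilon n .
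\]
By the exponential Chebyshev inequality, the upper exponential rate of this event is at most
\[
\int_0^1\Big(\tilde\lambda\phi'+\log\frac{\Gamma(a+u+\tilde\lambda)}{\Gamma(a+u)}\Big)dx+|u|\epsilon .
\]
As $\tilde\lambda\to\lambda$, the integrand tends uniformly to $-H(y(x))$. Letting also $\epsilon\to0$ and using \eqref{eq:ent} proves \eqref{eq:low}.

Together with Theorem \ref{thm:main} (ii), we now know the rates of both tails. On $[G'(0),\infty)$ the function $I$ is continuous, vanishes at $G'(u_-)$, is strictly monotone on either side of that point, and tends to infinity. The large deviation principle follows. For $p<0$, keeping a single path gives $\E Z_n^{2p}\le e^{Cn}$. So Varadhan's lemma applies, and the limit equals $\sup_r\{pr-I(r)\}$. The supremum is attained at $r=G'((p-b)\vee0)$, which gives the stated formula.
\end{proof}

\subsection{Endpoints in the bulk}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
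Let $(n_1,n_2)=(\lfloor sn\rfloor,\lfloor tn\rfloor)$. Decompose at the last visit to the diagonal:
\[
Z(n_1,n_2)=\sum_{k=1}^{n_2}Z_kZ_k'.
\]
Here $Z_k'$ uses only bulk weights and is independent of $Z_k$. It is stochastically dominated by $Z^\square_{(n_1-k,n_2-k)}$.

Note that $U_p(y)+V_p(y)=G(y)+G(p-y)$, which is minimal at $y=p/2$. Since $s>t$ and $U_p$ is increasing, the infimum defining $\Lambda_{s,t}(p)$ is attained at some $y_*\le u\wedge\frac p2$. Hence $U_p(y_*)+V_p(y_*)\ge\Lambda(p)$ by Lemma \ref{lem:G} (a). Theorem \ref{thm:main} (i) and \eqref{eq:fek} now give
\[
\E Z(n_1,n_2)^p\le Cn^{p+1}\max_k e^{k\Lambda(p)+(n_1-k)U_p(y_*)+(n_2-k)V_p(y_*)}\le Cn^{p+1}e^{n\Lambda_{s,t}(p)}.
\]

For the lower bound, we find $\kappa\in[0,t)$ such that
\[
\kappa\Lambda(p)+\inf_{p-a<y<a}\{(s-\kappa)U_p(y)+(t-\kappa)V_p(y)\}=\Lambda_{s,t}(p).
\]
If $y_*$ is the unconstrained minimizer, take $\kappa=0$. Otherwise $y_*=u<p/2$. In that case $(s-\kappa)U_p'(u)+(t-\kappa)V_p'(u)$ is negative at $\kappa=0$ and positive at $\kappa=t$. Take $\kappa$ to be its zero, and use $\Lambda(p)=U_p(u)+V_p(u)$.

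Keep the term $k=1\vee\lfloor\kappa n\rfloor$, and bound $Z'_k$ from below by a chain of rectangles. The $p$-th moments factorize, and the joining paths cost a factor $e^{-O(\delta n)}$. Apply Theorems \ref{thm:main} (i) and \ref{thm:GS} (b), and let $\delta\to0$. This proves the formula for the moments.

The function $\Lambda_{s,t}$ is convex, as a limit of convex functions. At each $p$ it is touched from above by the smooth function $p'\mapsto sU_{p'}(y_*)+tV_{p'}(y_*)$, so it is differentiable. It tends to infinity as $p\uparrow p_*$. Thus every $r>\Lambda_{s,t}'(0+)$ is a value of its derivative. The tail rate follows from Chebyshev's inequality and the exponential tilting in the G\"artner--Ellis theorem \cite[Section 2.3]{DZ98}.
\end{proof}

\appendix
\section{Elementary facts about $G$}\label{sec:app}

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] For $0<q<2a$, the function $y\mapsto G(y)+G(q-y)$ is strictly decreasing on $(q-a,q/2]$.
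\item[(b)] The function $\Lambda$ is $C^1$ and strictly convex on $(0,p_*)$, with $\Lambda(0+)=0$. In particular, $\Lambda(q)/q$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G'$ is even, and $G''(y)=\Psi'(a-y)-\Psi'(a+y)>0$ for $0<y<a$. For $y<q/2$ we have $|y|<q-y$, so $G'(y)<G'(q-y)$. This gives (a). For (b), the two branches of \eqref{eq:Lambda} both give $\Lambda'(p)=G'(z)$, and $z$ is a continuous, strictly increasing function of $p$. The limit at zero vanishes because $G$ is odd.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $w=d+\ii y$, with $d$ in a compact subset of $(0,a)$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $|e^{G(w)}|\le e^{G(d)}(1+y^2)^{-c}$.
\item[(b)] Locally uniformly in $u$,
\[
|h_1(w)|\le C|e^{nG(w)}|,\qquad
e^{\pi|y|}|h(w)|+|h_2(w)|\le C\Big(1+\frac1{\operatorname{dist}(w,u+\Z_{\ge0})}\Big)|e^{nG(w)}|.
\]
\end{enumerate}
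\end{lemma}

\begin{proof}
The product formula for the gamma function gives
\[
\big|e^{G(w)-G(d)}\big|^2=\prod_{k\ge0}\frac{1+y^2/(a+d+k)^2}{1+y^2/(a-d+k)^2}.
\]
This is less than one for $y\ne0$. It equals $1-G''(d)y^2+O(y^4)$ near zero, and it is $O(|y|^{-4d})$ at infinity by Stirling's formula. Part (a) follows by compactness. Stirling's formula also gives
\[
\Big|\frac{\Gamma(2w)\Gamma(u-w)}{\Gamma(u+w)}\Big|=O\big(|y|^{-1/2}e^{-\pi|y|}\big)\qquad\text{as }|y|\to\infty.
\]
The only singularities in the strip are the simple poles of $\Gamma(u-w)$, and these cancel in $h_1$. This proves (b).
\end{proof}

\end{document}
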